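\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{OP}[Lemma]{Open Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\circl}{\mathrm{circle}}
\newcommand{\len}{\mathrm{len}\,}
\newcommand{\lev}{\mathrm{level}}
\newcommand{\spn}{\mathbf{span}}
\newcommand{\origin}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}\medskip}

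\begin{document}
\title{Scale-invariant random spatial networks:\\ a structure theorem and a solvable model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much of the geometry of a road network is forced by scale-invariance alone? We study this question for Aldous's {\em scale-invariant random spatial networks} (SIRSNs). Assuming no independence and no underlying metric, we prove that every SIRSN is organized around a finite number $K$ of coalescing trees, along which all routes begin and end. Unless two of these trees are disjoint, routes depend continuously on their endpoints and exactly $K$ infinite geodesics leave a typical point. The major roads have at most two unbounded components, and we characterize the networks that have two.

The number $K$ need not be $1$. For each odd $K\ge3$ we construct a SIRSN whose subnetwork on any finite set of points has an explicit distribution. Further examples show that the exceptions in the structure theorem really occur. These results settle several problems posed by Aldous in 2012.
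\end{abstract}

\section{Introduction}

Two long car journeys from the same house tend to begin along the same streets, and a journey from the house next door soon joins them. This {\em confluence} has been proved for several random geometries. The usual proof finds a local configuration that forces routes together, and then uses independence to show that the configuration occurs at many scales. We ask what remains true when one knows only that the routes are consistent with each other and statistically the same at every place and scale.

Aldous \cite{A} introduced the natural setting. A {\em scale-invariant random spatial network} (SIRSN) assigns a random route $\RR(x,y)$ to each pair of points of the plane. Two routes coincide between any two common points, and the distribution is invariant under translation, rotation and scaling. One observes the routes between the points of a countable dense Poisson set $\Xi$, which we call {\em sites}. Two finiteness conditions are imposed. The length $D_1$ of the route from $\origin=(0,0)$ to $\one=(1,0)$ has finite mean. And the set $\EE(1)$ of {\em major roads}, the parts of routes at distance more than $1$ from both endpoints, has finite mean length $p(1)$ per unit area. Section \ref{sec-setup} gives precise definitions.

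Write $G$ for the number of singly infinite geodesics from $\origin$. Aldous formulated the following four properties, and asked how they are related.
\begin{itemize}
\item[(U)] {\em Uniqueness.} $G=1$ a.s.
\item[(Co)] {\em Coalescence.} (U) holds, and the geodesics from $\origin$ and $\one$ coalesce a.s.
\item[(SC)] {\em Strong confluence.} With probability tending to $1$ as $\eps\downarrow0$, all routes from $\Xi\cap\disc(\origin,\eps)$ to $\Xi\setminus\disc(\origin,1/\eps)$ first exit the unit disc at one point.
\item[(Ct)] {\em Continuity.} For each $\delta>0$, with probability tending to $1$ as $\eps\downarrow0$, all routes from $\Xi\cap\disc(\origin,\eps)$ to $\Xi\cap\disc(\one,\eps)$ agree outside $\disc(\origin,\delta)\cup\disc(\one,\delta)$.
\end{itemize}
Our main result describes what the axioms imply.

\begin{Theorem}\label{T1}
In every SIRSN there is a random integer $K\ge1$, with $\Ex K\le4p(1)$, such that the following hold a.s.

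(a) From each site $x$ there are $K$ disjoint paths $g_1(x),\ldots,g_K(x)$ to infinity, called its arms. For each $i$, any two of the arms $g_i(x)$ coalesce, so their union is a tree $T_i$.

(b) Every route begins and ends along an arm, and every geodesic is an arm. Given an annulus centered at a site $x$, every route from close enough to $x$ to far enough from $x$ meets the annulus in the same set as some union of arms at $x$.

(c) Call two trees {\em dual} if they are disjoint. Each tree has at most one dual. If there is no dual pair, then $G=K$ and routes are continuous: for sites $x\ne y$ and $\delta>0$, all routes between sites close enough to $x$ and $y$ agree with $\RR(x,y)$ outside $\disc(x,\delta)\cup\disc(y,\delta)$.

(d) $\EE(1)$ has one or two unbounded components. It has two if and only if $K=2$, the trees are dual, and each route runs within a single tree.

Moreover $K=1$ a.s. implies {\rm(SC)}. A SIRSN without dual pairs always satisfies {\rm(Ct)}, and for it {\rm(U)}, {\rm(Co)} and {\rm(SC)} are equivalent.
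\end{Theorem}

Aldous left open whether (U) always holds. It does not, and the counter-example also answers the first problem in his list, which asks for a SIRSN with an explicit formula for the distribution of its subnetworks $\spn(z_1,\ldots,z_k)=\bigcup_{i<j}\RR(z_i,z_j)$.

\begin{Theorem}\label{T2}
For each odd $n\ge3$ there is a SIRSN with $G=K=n$ that satisfies {\rm(Ct)} and has $D_1\le1/\cos(\pi/n)$. For all $z_1,\ldots,z_k$, its subnetwork $\spn(z_1,\ldots,z_k)$ is traced out, in a uniformly rotated frame, by $n$ independent Markov processes whose histories have the product density (\ref{density}).
\end{Theorem}

The remaining examples show, among other things, that dual pairs cannot be ignored in Theorem \ref{T1}.

\begin{Theorem}\label{T3}
There exist\\
(i) a weak SIRSN that is not a SIRSN;\\
(ii) a SIRSN with {\rm(U)} but not {\rm(Co)};\\
(iii) a SIRSN with {\rm(Co)} but not {\rm(SC)};\\
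(iv) a SIRSN with {\rm(Ct)} but not {\rm(SC)};\\
(v) a SIRSN in which $\EE(1)$ has two unbounded components;\\
(vi) a SIRSN in which the subnetwork on $k$ uniform points in a square of area $k$ has mean length at least $ck^{3/2}$ for large $k$, where $c>0$.
\end{Theorem}

We number the results of \cite{A} as in its arXiv version. Theorem \ref{T2} answers Open Problem 27. Parts (i)--(iv) of Theorem \ref{T3} answer the four parts of Open Problem 32. Part (v) and Theorem \ref{T1}(d) answer Open Problem 33. Part (vi) disproves the linear growth asserted in Open Problem 35.

\subsection{Outline of paper}
After the setup in section \ref{sec-setup} we give the constructions. Section \ref{sec-zig} treats the solvable model, in which a route is made by following one directed tree out of $x$ and another out of $y$ until the two paths meet. Section \ref{sec-tern} builds networks on a pair of interlocking disjoint trees. The general theory occupies sections \ref{sec-arms} and \ref{sec-cont}, and can be read directly after section \ref{sec-setup}. Its main step is Proposition \ref{Pcont}, where crossings between trees, together with the Lebesgue density theorem, do the work usually done by independence. Section \ref{sec-final} lists what remains open.

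\subsection{Previous work}
Aldous \cite{A} constructed the binary hierarchy model and showed that it satisfies (SC). Kendall \cite{Ke} and Kahn \cite{Ka} proved that minimum-time routes on a Poisson line process with speeds give a SIRSN. Blanc, Curien and Kahn \cite{BCK} described the geodesics of that model in detail, including their confluence. All these results concern particular random metrics, as do the confluence theorems for the Brownian map \cite{LG} and Liouville quantum gravity \cite{GM}.

For general SIRSNs, Aldous proved that $G$ is finite, that geodesics from $\origin$ can branch only at $\origin$, and that the geodesics from all sites have finitely many ends. Our section \ref{sec-arms} extends his counting and scaling arguments from geodesics to all limits of routes. In \cite{Atree} he showed that routes in an invariant tree network have infinite mean length. Section \ref{sec-two} shows that two trees are enough to make the mean finite.

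\section{Technical setup}\label{sec-setup}

\subsection{Definitions}
We follow \cite[section 2.2]{A}. Discs are closed, and $c,C$ denote positive constants that may change from line to line.

A {\em route} from $x$ to $y$ is a simple path of finite length, made of line segments that accumulate at most at $x$ and $y$. The route $\RR(y,x)$ is the reversal of $\RR(x,y)$. Routes must be {\em compatible}: if two routes have two common points, they coincide between those points. We are given consistent joint distributions for the routes on each finite set of points. These depend measurably on the points and are invariant under translation, rotation and scaling.

Take an independent space-time Poisson process. Let $\Xi(\lambda)$ be the rate-$\lambda$ process of points that have arrived by time $\lambda$, and let $\Xi=\bigcup_\lambda\Xi(\lambda)$. Put
\[
\EE(r)=\bigcup_{x,y\in\Xi}\RR(x,y)\setminus(\disc(x,r)\cup\disc(y,r)).
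\]
This set is written $\EE(\infty,r)$ in \cite{A}. Its {\em edge-intensity} (mean length per unit area) is $p(r)=p(1)/r$. The process is a {\em SIRSN} if $1<\Ex D_1<\infty$ and $p(1)<\infty$. It is a {\em weak SIRSN} if the last condition is replaced by $\ell<\infty$, where $\ell$ is the edge-intensity of the union of the routes on $\Xi(1)$. In our examples no route is straight, so $\Ex D_1>1$ is automatic.

A (singly infinite) {\em geodesic} from $x$ is a path from $x$ to infinity such that, for some $\lambda$, each bounded initial part of it is an initial part of a route from $x$ to $\Xi(\lambda)$. In a SIRSN the number $G$ of geodesics from $\origin$ is a.s. finite \cite[Corollary 23]{A}. Since $\Xi(\lambda)$ is locally finite,
\begin{equation}\label{geoE}
\mbox{a geodesic from a site $x$ lies in $\EE(r)$ outside $\disc(x,r)$.}
\end{equation}

When a statement mentions routes or arms from $\origin$ or $\one$, we add these points as extra sites. By the Mecke formula \cite[Chapter 4]{LP}, a similarity-invariant statement that does not involve arrival times holds a.s. for all sites (or pairs of sites) of $\Xi$ if and only if it holds a.s. for $\origin$ (or for $\origin,\one$). We use this without comment. For example, routes have zero area, so no site is an interior point of a route.

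\subsection{Three tools}
The first tool is the {\em scaling principle}. Suppose a random variable $\rho\in[0,\infty]$ is multiplied by $a$ when the whole configuration is scaled by $a$. Then $\rho$ and $2\rho$ have the same distribution, so $\rho\in\{0,\infty\}$ a.s.

For the second, call $R\cap F$ the {\em trace} of a route $R$ on a set $F$.

\begin{Lemma}\label{Lfinite}
In a SIRSN, a.s. the following hold for all compact $F$ and all $r>0$.\\
(a) Almost every circle with a given center meets $\EE(r)$ in a finite set.\\
(b) The routes with both endpoints at distance more than $r$ from $F$ have only finitely many different traces on $F$.\\
(c) $\EE(r')\cap F=\emptyset$ for all large $r'$.
\end{Lemma}
\proof
Part (a) holds because $\EE(r)$ has finite length in bounded regions. For (b), cover $F$ by finitely many discs, centered in $F$ and of radius less than $r/2$, whose boundaries meet $\EE(r/2)$ in a finite set. The first and last visits of such a route to the union of the discs lie in that finite set, and by compatibility they determine the route in between. For (c), if $\EE(r'+1)$ meets $F$ then $\EE(r')$ has length at least $1$ within distance $1$ of $F$. This has probability $O(1/r')$.
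\qed

The third tool identifies geodesics.

\begin{Lemma}\label{Lgeo}
In a SIRSN, consider a finite random family of paths from $\origin$ to infinity, disjoint except at $\origin$, whose joint distribution with the routes is scale-invariant. Suppose every route from $\origin$ begins along one of them. Then the geodesics from $\origin$ are exactly those paths of the family along which some route begins.
\end{Lemma}
\proof
Call those paths {\em used}. Let $f(\lambda,r)$ be the probability that each used path is followed, until it first exits $\disc(\origin,r)$, by some route from $\origin$ to $\Xi(\lambda)$. The supremum of the radii $r$ for which this happens for some $\lambda$ is positive, hence infinite by the scaling principle. So $f(\lambda,r)=f(\lambda r^2,1)\to1$ as $r\to\infty$. But $f$ is decreasing in $r$, so $f=1$ and every used path is a geodesic. Conversely, each of the finitely many geodesics begins along a used path, and by the scaling principle none of them ever leaves it.
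\qed

\section{The Poisson zigzag model}\label{sec-zig}

\subsection{Construction}
Fix an odd $n\ge3$. For $j$ modulo $2n$, let $e_j$ be the unit vector at angle $\pi j/n$, and let $\CC_j$ be the closed cone spanned by $e_j$ and $e_{j+1}$. Note that $-\CC_j=\CC_{j+n}$, and that $j$ and $j+n$ have opposite parity.

Make the following construction independently for each even $j$. Use coordinates $z=ue_j+ve_{j+1}$, and take two independent rate-$1$ Poisson processes on $\Reals\times(0,\infty)$. A point $(a,t)$ of the first represents the line $\{u=a\}$ with {\em mark} $t$, and a point $(a,t)$ of the second represents the line $\{v=a\}$ with mark $t$. The lines with marks at most $t$ cut the plane into parallelograms. For $z$ on no line, let $z_t$ be the corner of its parallelogram at which $u$ and $v$ are largest. As $t$ decreases from $\infty$ to $0$, the corner $z_t$ travels from $z$ to infinity by jumps in the directions $e_j$ and $e_{j+1}$. Joining its successive positions gives a path $\gamma_j(z)\subset z+\CC_j$, which we call a {\em zigzag}.

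A jump occurs when $t$ passes the larger of the two marks at the corner. The corner then moves along the other line, crossing only lines with marks greater than $t$. Thus at each of its points other than $z$, a zigzag continues along the line of smallest mark through that point. Consequently
\begin{equation}\label{stay}
\mbox{two zigzags with the same $j$ stay together once they meet.}
\end{equation}

A {\em hook} from $x$ to $y$ is a path consisting of an initial part of $\gamma_j(x)$ followed by the reversal of an initial part of $\gamma_{j+n\pm1}(y)$, for some even $j$ and some sign. The first leg has directions in the even cone $\CC_j$, and the second in the adjacent odd cone $\CC_{j\pm1}$. These two cones form a convex cone of angle $2\pi/n$. So a hook is a simple path of length at most $|x-y|/\cos(\pi/n)$. The reversal of a hook is a hook.

\begin{Lemma}\label{Lhook}
Any two points on none of the lines are joined by exactly one hook. Hooks are compatible.
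\end{Lemma}
\proof
The $n$ zigzags from $x$ cut the plane into $n$ regions. Suppose $y$ is in the region between $\gamma_j(x)$ and $\gamma_{j+2}(x)$. This region lies in $x+(\CC_j\cup\CC_{j+1}\cup\CC_{j+2})$. As $3\pi/n\le\pi$, it lies in the half-plane $\{z:\langle z-x,b\rangle\ge0\}$, where $b$ bisects $\CC_{j+1}$. The zigzag $\gamma_{j+n+1}(y)$ has directions in $-\CC_{j+1}$, so it leaves this half-plane. It therefore meets $\gamma_j(x)$ or $\gamma_{j+2}(x)$, and either case gives a hook.

If compatibility or uniqueness fails, two hooks contain arcs from a point $p$ to a point $q\neq p$ that meet only at $p$ and $q$. Orient both hooks from $p$ to $q$. Assign to each arc the one or two cones of the legs that it overlaps in positive length. If the arcs had the same even cone, then by (\ref{stay}) they would leave $p$ together. If they had the same odd cone, they would arrive at $q$ together. So they have no cone in common.

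Hence the directions of the two arcs lie in two convex cones, of angle less than $\pi$, with disjoint interiors. The vector $q-p$ belongs to both cones, so it lies on a boundary ray of each. This forces both arcs to be the straight segment $[p,q]$, a contradiction.
\qed

Let $\RR(x,y)$ be the hook from $x$ to $y$. This process is translation-invariant. It is also scale-invariant, because scaling space has the same effect on the Poisson processes as scaling the marks, and only the order of the marks matters. Applying one uniform random rotation to everything gives the {\em Poisson zigzag model}.

\begin{Proposition}\label{Pzig}
The Poisson zigzag model is a SIRSN. It satisfies {\rm(Ct)}, and its geodesics from $\origin$ are the $n$ zigzags. In particular {\rm(SC)} fails.
\end{Proposition}
\proof
We know $D_1\le1/\cos(\pi/n)$. Suppose $\gamma_j(z)$ passes through $w$ along a line of mark $t$. It has not yet met any line of smaller mark, so $z$ lies in the parallelogram
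\begin{equation}\label{behind}
w-[0,A/t]\,e_j-[0,B/t]\,e_{j+1}
\end{equation}
that extends back from $w$ to the nearest such lines. By the Mecke formula, at a typical point $w$ of a line of mark $t$ the variables $A$ and $B$ are independent Exponential$(1)$. If $|z-w|>1$ then $A+B>t$. For each even $j$, the lines with marks in $dt$ have edge-intensity $2\,dt/\sin(\pi/n)$. Hence
\[
p(1)\le\frac{2n}{\sin(\pi/n)}\int_0^\infty\Pr(A+B>t)\,dt=\frac{4n}{\sin(\pi/n)}.
\]

Points in the same parallelogram at a large time $t$ have the same zigzag outside that small parallelogram. So moving the endpoints slightly changes a hook only near its ends, which is (Ct). If $y$ is in the interior of an even cone $\CC_j$, the hook from $\origin$ to $y$ must use that cone, so it begins along $\gamma_j(\origin)$. Lemma \ref{Lgeo} now identifies the geodesics. Since each site has $n$ disjoint geodesics, (SC) fails.
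\qed

This proves Theorem \ref{T3}(iv).

\subsection{The distribution of subnetworks}
Fix $z_1,\ldots,z_k$ and condition on the rotation. The subnetwork on these points is obtained by reading off the hooks from the families $(\gamma_j(z_1),\ldots,\gamma_j(z_k))$, which are independent as $j$ varies. We now describe one such family without reference to lines or marks.

A.s. the $k$ points have distinct $u$-coordinates and distinct $v$-coordinates. View the coordinates of the $k$ moving corners as $2k$ {\em fronts}, $k$ on each of two axes, which start at the coordinates of the $z_i$ and advance one at a time. Replace each jump by continuous motion. As a clock use the total length $s$ swept so far on the two axes, counting each piece of ground once.

A move ends in one of two ways. The front may {\em stop} on fresh ground. Or it may reach an interval swept by the front ahead, in which case it crosses that interval instantly and {\em merges} with that front for good. The zigzag $\gamma_j(z_i)$ is the curve traced by the two fronts that started from $z_i$. Write $m$ for the current number of distinct fronts.

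\begin{Proposition}\label{Psweep}
Let $s_0$ be smaller than every gap between starting points on the same axis.

(a) At time $s_0$ the swept lengths $(b_1,\ldots,b_{2k})$ are uniform on the simplex $\sum b_i=s_0$. Given these lengths, front $r$ is moving with probability $b_r/s_0$.

(b) From then on the process is Markov. The moving front stops at rate $m/s$. After each stop or merger, the next front to move is chosen uniformly from all current fronts.

(c) Consider a history on $[s_0,s_1]$, including the choices of moving front. Suppose it starts with front $r$ moving, has its stops and mergers at times $\sigma_1,\ldots,\sigma_q$, and ends with $m_1$ fronts. Its density, with respect to Lebesgue measure on $(b_i)_{i\ne r}$ and the stop times, is
\begin{equation}\label{density}
\frac{(m_1-1)!\;b_r}{s_1^{m_1}\;\sigma_1\sigma_2\cdots\sigma_q}.
\end{equation}
\end{Proposition}
Since $s_0$ can be arbitrarily small, this determines the whole distribution.

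\medskip
\proof
Give each resting front the mark of the line where it rests. Give the moving front the mark $t$ of the line it last left, which is the largest of the $m$ marks. Write Gamma$(m,s)$ for the density proportional to $t^{m-1}e^{-st}$. We show the following.
\begin{quote}
($*$) Given the history on $[s_0,s]$, the mark $t$ is Gamma$(m,s)$. Given also $t$, the other $m-1$ marks are independent and uniform on $(0,t)$, and the lines on unswept ground are still Poisson.
\end{quote}
At time $s_0$ the state is $(r,(b_i),t)$ exactly when $t$ is the smallest mark within distance $b_r$ ahead of the $r$th starting point, and for each $i\neq r$ the first line with mark below $t$ is at distance $b_i$ ahead of the $i$th. These conditions concern disjoint intervals, so the density of $((b_i)_{i\ne r},t)$ is
\[
b_re^{-tb_r}\prod_{i\ne r}te^{-tb_i}=b_r\,t^{2k-1}e^{-ts_0}.
\]
This gives (a), and ($*$) at $s_0$.

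Given $t$, the moving front stops at rate $t$. Moving from time $s$ to $s'$ without stopping multiplies the density of $t$ by $e^{-t(s'-s)}$, which preserves ($*$). So the stopping rate given the history is the mean $m/s$ of $t$.

A stop multiplies the density by $t$, and gives the stopped front a uniform mark on $(0,t)$. A merger leaves the density alone and reduces $m$ by one. In both cases, in terms of the new value of $m$, the variable $t$ is Gamma$(m+1,s)$ and the $m$ fronts have independent uniform marks on $(0,t)$. The largest of these marks belongs to a uniformly chosen front. It is Gamma$(m,s)$, and the others are independent and uniform below it. That front moves next. This restores ($*$) and proves (b).

For (c), the initial density is $(2k-1)!\,b_r/s_0^{2k}$. A stop at $\sigma$, with the following choice, contributes $(m/\sigma)(1/m)=1/\sigma$. The choices after mergers contribute $(m_1-1)!/(2k-1)!$. Finally $\exp(-\int_{s_0}^{s_1}m\,ds/s)$ equals $s_0^{2k}s_1^{-m_1}$ divided by the product of the merger times. Multiplying gives (\ref{density}).
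\qed

For $k=1$ the proposition says that a zigzag, parametrized by length $s$, turns at the points of a Poisson process of intensity $ds/s$. It also gives the distribution of route-length.

\begin{Corollary}
Let $a$ and $b$ be independent and uniform on the segments $[e_0,e_1]$ and $[e_1,e_2]$, and let $\phi$ be the angle between them. For measurable $f\ge0$,
\[
\Ex f(D_1)=\frac n\pi\,\Ex\int_0^\phi f\left(\frac{\sin(\phi-\theta)}{|a|\sin\phi}+\frac{\sin\theta}{|b|\sin\phi}\right)d\theta .
\]
In particular $\Ex D_1=\frac{2n}{\pi}\,\Ex\left[|a|^{-1}\tan(\phi/2)\right]$.
\end{Corollary}
\proof
Before rotation, write $\gamma_0(x)$ and $\gamma_{n+1}(y)$ as $x+\alpha(s)$ and $y-\beta(s')$, parametrized by length. The paths $\alpha,\beta$ are independent, with laws not depending on $x,y$. They form a hook of length $s+s'$ when $\alpha(s)+\beta(s')=y-x$. By Proposition \ref{Psweep}(a), $\alpha(s)/s$ is distributed as $a$, and $\Ex(\dot\alpha(s)\mid\alpha(s))=\alpha(s)/s$. The same holds for $\beta$ and $b$. The Jacobian $\det(\dot\alpha,\dot\beta)$ is nonnegative and bilinear. So for $F\ge0$,
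\[
\Ex\iint F(s+s',\alpha(s)+\beta(s'))\det(\dot\alpha,\dot\beta)\,ds\,ds'
=\Ex\iint F(s+s',sa+s'b)\det(a,b)\,ds\,ds'.
\]
Take $F(l,z)=f(l/|z|)1_{\{|z|\le1\}}$ and change variables to $z$ on each side. By symmetry the $2n$ types of hook contribute equally, so the left side is $\frac{\pi}{2n}\Ex f(D_1)$. In polar coordinates the right side is half the expected integral in the statement.
\qed

\subsection{A weak SIRSN that is not a SIRSN}
Change the rate of the lines $\{v=a\}$ to $\kappa\ge1$. The proof of Proposition \ref{Pzig} still applies, with $B/(\kappa t)$ in place of $B/t$ in (\ref{behind}). That parallelogram contains a point of $\Xi(1)$ with probability at most $\min(1,\kappa^{-1}t^{-2})$. So
\[
\ell\le C\kappa\int_0^\infty\min(1,\kappa^{-1}t^{-2})\,dt=2C\kappa^{1/2}.
\]
By (\ref{geoE}), $\EE(1)$ contains each point of a zigzag $\gamma_0(x)$, $x\in\Xi$, whose $u$-coordinate exceeds that of $x$ by more than $1$. When $\kappa=1$, the segments of this set parallel to $e_0$ have some edge-intensity $c>0$. In general they have edge-intensity $c\kappa$, as one sees by applying $(u,v)\mapsto(u,v/\kappa)$. So $p(1)\ge c\kappa$.

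Now choose $\kappa$ at random with $\Ex\kappa^{1/2}<\infty=\Ex\kappa$. The mixture has $D_1$ bounded, $\ell<\infty$ and $p(1)=\infty$. This proves Theorem \ref{T3}(i).

\section{The ternary hierarchy models}\label{sec-tern}

\subsection{Streets and ascents}
For $m\in\Ints$ let $\LL_m$ be a uniformly shifted family of parallel lines with spacing $s_m=3^{m/2}$, vertical for even $m$ and horizontal for odd $m$. Obtain $\LL_{m+2}$ from $\LL_m$ by keeping every third line, choosing uniformly among the three ways. The vertical and horizontal systems are independent. The {\em level} of a line is the largest $m$ for which it belongs to $\LL_m$. Because $3$ is odd, we can color the lines $0$ and $1$ so that colors alternate in every $\LL_m$. Choose such a coloring uniformly.

This structure is invariant under translation, and under scaling by $3$ with levels shifted by $2$. As in \cite[section 3.7]{A}, we obtain full invariance at the end by a uniform rotation and a scaling by $3^U$, with $U$ uniform on $[0,1]$. We make all estimates before this last step. To prove $\Ex D_1<\infty$ it is then enough to bound mean route-length uniformly over $|x-y|\le1$.

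Deleting from a line of level $m$ its crossings with lines of higher level leaves open segments of length $s_{m+1}$. Call these {\em streets} of level $m$, and give them the color of the line. The streets partition the union of all the lines. The two ends of a street lie on higher-level streets of opposite colors. The end on a street of its own color is its {\em head}, and the other end is its {\em tail}.

The lines of $\LL_m\cup\LL_{m+1}$ cut the plane into closed rectangles of diameter $2s_m$, the {\em $m$-cells}, whose long sides lie on $\LL_m$. Each $(m+1)$-cell is divided into three $m$-cells by two streets of level $m$. Call the middle one {\em central}. For $x$ on no line, let $Q_m(x)$ be its $m$-cell. For fixed $x$ these cells are central independently, each with probability $1/3$.

An {\em ascent} is a sequence of streets, each containing an end of the one before. It {\em switches} at a street that it leaves by the tail. So levels increase along an ascent, and the color changes exactly at the switches. An ascent {\em from $x$} is one that extends infinitely far backwards, through streets shrinking to $x$. We identify an ascent with the path that runs straight along each street from entry to exit. Streets of level below $m$ do not meet $\LL_m\cup\LL_{m+1}$, so
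\begin{equation}\label{side}
\mbox{a street of level $m$ in an ascent from $x$ is a long side of $Q_m(x)$.}
\end{equation}

A cell $Q$ has two sides of color $\tau$, which meet at a corner. Let $f^\tau(Q)$ be the street containing that corner. If $Q$ is central, this street contains the short side of color $\tau$.

\begin{Lemma}\label{Lcapture}
Suppose an ascent starts inside a cell $Q$, first meets its boundary on a street of color $\tau$, and continues without switching. Then it arrives at $f^\tau(Q)$ without leaving $Q$.
\end{Lemma}
\proof
Of the two streets containing the sides of color $\tau$, the one of higher level is $f^\tau(Q)$, and the other has its head at their common corner.
\qed

As $m\to-\infty$ the streets $f^\tau(Q_m(x))$ shrink to $x$. So by the lemma there is a unique unending ascent $h^\tau(x)$ from $x$ that has color $\tau$ and no switches, and it contains all these streets. Any two points share an $m$-cell for large $m$, so $h^\tau(x)$ and $h^\tau(y)$ coalesce.

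An {\em itinerary} between $x$ and $y$ consists of an ascent from $x$ and an ascent from $y$ that end on the same street, its {\em top}. If no street is repeated, it defines a simple path from $x$ to $y$. All routes in this section have this form. By (\ref{side}), such a route uses level $m$ only within distance $2s_m$ of an endpoint. Hence $\EE(1)\subset\LL_{-1}\cup\LL_0$, and $p(1)<\infty$ automatically.

\subsection{The two-tree model}\label{sec-two}
Let $P^\tau(x,y)$ be the path formed by $h^\tau(x)$ and $h^\tau(y)$ up to their first common street. Finitely many streets of one color cannot form a circuit, since one of lowest level would need two heads. So paths $P^\tau$ of the same color are compatible. Paths of different colors meet only at their endpoints. Therefore {\em any} rule that selects $P^0(x,y)$ or $P^1(x,y)$ for each unordered pair gives compatible routes.

Let $D^-\le D^+$ be the two lengths, and suppose $|x-y|\le1$ and $m\ge1$. By Lemma \ref{Lcapture}, $P^\tau(x,y)$ has length at most $Cs_m$ if $x$ and $y$ lie in the same $m$-cell, or in two $m$-cells sharing a side of color $\tau$. Each of $\LL_m$ and $\LL_{m+1}$ separates $x$ from $y$ with probability at most $1/s_m$, independently. Hence
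\begin{equation}\label{tails}
\Pr(D^+>r)\le C/r,\qquad\Pr(D^->r)\le C/r^2 .
\end{equation}
So selecting the shorter path (color $0$ in case of a tie) gives a SIRSN, the {\em two-tree model}. Both colors are used, because color $\tau$ is selected for two points facing each other very closely across a street of color $\tau$. We will see in section \ref{sec-ex} that this is the example for Theorem \ref{T3}(v).

\paragraph{Proof of Theorem \ref{T3}(vi).}
Modify the rule. Independently for each pair, select the longer path with probability $(2+\log(D^+/|x-y|))^{-2}$. By (\ref{tails}) we still have $\Ex D_1<\infty$, so this is a SIRSN. By scaling, it suffices to show that the subnetwork on $k$ uniform points in a unit square has mean length at least $ck$. Before the final rotation and scaling, the square has side between $1/3$ and $1$.

Let $m$ be large and even. With probability at least $c/s_m$, a line $\Lambda$ of level $m$ passes within $1/20$ of the center of the square, and no line of $\LL_{m+1}$ passes within $s_m/2$ of the center. Suppose this happens, and that $x,y$ are in the square on opposite sides of $\Lambda$. The path whose color differs from that of $\Lambda$ can cross $\Lambda$ only on $\LL_{m+1}$. Also $x$ and $y$ share an $(m+1)$-cell. So $s_m/2\le D^+\le Cs_m$.

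With probability at least $c$ our $k$ points include $ck^2$ such pairs with $|x-y|\ge1/20$. Each of these pairs independently selects its longer path with probability at least $c/m^2$. So for all large even $m\le k$, the subnetwork has length at least $s_m/2$ with probability at least $c/s_m$. Integrating this tail bound gives mean length at least $ck$.
\qed

The same argument, with one endpoint at $\origin$, shows that here $\Ex\sup_i\len\RR(\origin,U_i)=\infty$ for independent uniform points $U_i$ in the unit disc. So Open Problem 34 of \cite{A} does require some extra assumption.

\subsection{The switching model}
Fix $q\in\{0,1/2\}$. Give each point $x$ an independent {\em type} $\tau(x)\in\{0,1\}$, equal to $1$ with probability $q$. This is legitimate because a SIRSN is specified by its finite-dimensional distributions. Give each street $e$ the {\em reward}
\[
w(e)=2\,\lev(e^+)-\lev(e)+\zeta_e ,
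\]
where $e^+$ is the street containing the tail of $e$, and the $\zeta_e$ are independent exponential variables with mean $10$.

We allow only itineraries with finitely many switches, in which an ascent from a point $x$ begins along $h^{\tau(x)}(x)$. We also allow itineraries that start or finish at a street instead of a point. The {\em best} itinerary between given ends is chosen by three criteria in turn: lowest top level, fewest switches, and greatest total reward of the streets at which it switches. Scaling by $3$ adds a constant to all rewards, which does not affect this choice.

\begin{Lemma}
For given $x\ne y$ there is a.s. a unique best itinerary. The resulting routes are compatible.
\end{Lemma}
\proof
Let $N$ be the highest level of a line separating $x$ from $y$. Every itinerary has top level at least $N$. A level-$m$ side of $Q_m(x)$ has its ends on the two long sides of $Q_{m+1}(x)$, at least one of which has level $m+1$. So from a low-level street of $h^{\tau(x)}(x)$ one can ascend, level by level, to either long side of $Q_{N+1}(x)=Q_{N+1}(y)$. The same holds for $y$. Thus the lowest top level is $N$ or $N+1$.

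For a level-$m$ side $e$ of $Q_m(x)$, the variables $\lev(e^+)-m$ and $\zeta_e$ have exponential tails, uniformly in $m$. By Borel--Cantelli, $w(e)\to-\infty$ as $m\to-\infty$. So the greatest total reward is attained.

A best itinerary repeats no street, since otherwise its top could be lowered. It is therefore determined by its ends and its set of switches. A.s. different finite sets of streets have different total rewards. This proves uniqueness, for ends of either kind.

Any portion of a best itinerary is best between its own ends. Indeed, if the portion contains the top, any better itinerary could be substituted for it. If it does not, it is an ascent. A better itinerary would then have no higher top, so it would also be an ascent and could again be substituted. Hence two routes with two common points use the same streets between those points.
\qed

\begin{Lemma}\label{Lswitch}
In the switching model $\Ex D_1<\infty$, so the model is a SIRSN.
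\end{Lemma}
\proof
Let $|x-y|\le1$, and let $M$ be the highest level on the route apart from the top. Then $M\le N$, and the route has length at most $1+Cs_M$. So it is enough to prove, for large $k$,
\begin{equation}\label{Mtail}
\Pr(M\ge k)\le Ce^{-ck}/s_k .
\end{equation}
If $M\ge k$, a line $\Lambda$ of level at least $k$ separates $x$ from $y$. We treat vertical $\Lambda$, the other case being the same with parities exchanged. Such a line exists with probability at most $1/s_k$. Condition on the vertical lines. Outside an event of conditional probability $Ce^{-ck}$, the following hold.
\begin{enumerate}
\item No horizontal line of level at least $k/5$ separates $x$ from $y$.
\item $Q_i(x)$ and $Q_{i'}(x)$ are central for some odd $i\in[k/5,2k/5]$ and some odd $i'\in[4k/5,k)$.
\item For each $m\ge4k/5$, every level-$m$ side $e$ of $Q_m(x)$ or $Q_m(y)$ has $\zeta_e<m/2$.
\end{enumerate}
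By conditions 1 and 2, $\Lambda$ has level $N$, and $Q_i(x)$ and $Q_i(y)$ are central cells sharing a short side on a street $f$ of $\Lambda$. The same holds for $i'$, with the same $f$.

If $x$ has the type of $\Lambda$'s color, then $h^{\tau(x)}(x)$ reaches $f$ by Lemma \ref{Lcapture}. Otherwise apply that lemma to $Q_{i-1}(x)$, which has one long side on $\Lambda$ and the other of level $i-1$. It shows that $h^{\tau(x)}(x)$ reaches a long side of $Q_i(x)$. The tail of this street is on $f$, so one switch, with reward at least $2N-i$, leads to $f$. The same holds for $y$.

An itinerary with top level $N$ must meet $\Lambda$ on its top, which by (\ref{side}) is $f$. So the best itinerary has top $f$. Each of its two ascents has no switch if its type is the color of $\Lambda$, and otherwise has exactly one switch, with reward at least $2N-i$.

By condition 3, a switch at level $m\ge i'$ has reward less than $2N-m/2\le2N-i$. So any switch is at a level below $i'$. By Lemma \ref{Lcapture} the two ascents then reach $f$ within $Q_{i'}(x)$ and $Q_{i'}(y)$. Thus $M\le i'<k$, which proves (\ref{Mtail}).
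\qed

\paragraph{Proof of Theorem \ref{T3}(ii) and (iii).}
By Lemma \ref{Lgeo}, the only geodesic from $x$ is $h^{\tau(x)}(x)$. So (U) holds. If $q=1/2$, the geodesics from $\origin$ and $\one$ are disjoint with probability $1/2$, which proves (ii). If $q=0$ then (Co) holds, and we must show that (SC) fails.

Fix a large $k$. Let $H$ be the event that $\origin$ and $\one$ are separated by a line $\Lambda$ as in the last proof, of color $1$, and that conditions 1 and 2 hold. Then $\Pr(H)>0$. Work on $H$, and fix a site $y\in\Xi$ very close to $\one$. For every site $x$ close to $\origin$, the ascent from $x$ in $\RR(x,y)$ has exactly one switch and ends on $f$. By Lemma \ref{Lcapture}, any street of $h^0(x)$ with level below $i$ is a possible place for that switch.

Let $W<\infty$ be the supremum of $w(e)$ over the level-$m$ sides $e$ of $Q_m(\origin)$, for all $m<N$. Take any very negative $m_0$. For $m<m_0$, the cell $Q_{m_0}(\origin)$ contains $3^{m_0-m-1}$ streets of level $m$ and color $0$. Each has $\zeta_e>2|m|$, and hence $w(e)>|m|$, with probability $e^{-|m|/5}$. So a.s. the cell contains a street $e^*$ of color $0$ with $w(e^*)>W$.

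Choose a site $x$ in a small central cell with a short side on $e^*$, so that $e^*$ belongs to $h^0(x)$. By (\ref{side}), any switch at level $m_0$ or higher in the ascent from $x$ has reward at most $W$. So $\RR(x,y)$ switches inside $Q_{m_0}(\origin)$, and has color $1$ from there until $f$.

Thus on $H$, for all small $\rho$, there are sites $x$ arbitrarily close to $\origin$ whose routes to $y$ first exit $\disc(\origin,\rho)$ in color $1$. But $h^0(x)$ is a geodesic, so other routes from $x$, to arbitrarily distant sites, exit in color $0$. Letting $\rho\to0$ and using scale-invariance, the event in (SC) fails with probability at least $\Pr(H)$ for every $\eps$.
\qed

\section{Arms and trees in a general SIRSN}\label{sec-arms}
From now on the SIRSN is arbitrary, and routes are routes between sites.

\subsection{Arms at one site}
For a site $x$, let $\FF_\eps(x)$ be the set of routes each of whose endpoints is at distance less than $\eps$ or more than $1/\eps$ from $x$. Define an {\em arm} at $x$ to be a closed subset of $\Reals^2\setminus\{x\}$, homeomorphic to $\Reals$, each compact subarc of which is part of a route in $\FF_\eps(x)$ for every $\eps$. Each end of an arm tends to $x$ or to infinity. Arms consist of interior points of routes, so they contain no sites. The definition gives two further facts.
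\begin{itemize}
\item[(A1)] Two arms (at any sites), or an arm and a route, coincide between any two common points.
\item[(A2)] An arm at $x$ lies in $\EE(r)$ outside $\disc(x,r)$.
\end{itemize}

\begin{Lemma}\label{Lstab}
For each compact $F\subset\Reals^2\setminus\{x\}$ there is $\eps>0$ such that every route in $\FF_\eps(x)$ has the same trace on $F$ as some (possibly empty) union of arms at $x$.
\end{Lemma}
\proof
If not, choose counter-examples $R_m\in\FF_{1/m}(x)$. By Lemma \ref{Lfinite}(b) we can pass to a subsequence along which the trace on every compact subset of $\Reals^2\setminus\{x\}$ is eventually constant. The limit set is closed in $\Reals^2\setminus\{x\}$. Near each of its points it is an open polygonal arc, and it contains no loop. So its components are arms. For large $m$ it has the same trace on $F$ as $R_m$, a contradiction.
\qed

\begin{Lemma}\label{Larms}
A.s. the number of arms at $\origin$ is finite and at least $1$. The arms are disjoint, and each runs from $\origin$ to infinity.
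\end{Lemma}
\proof
There is at least one arm, by Lemma \ref{Lstab} with $F$ a circle around $\origin$. Let $N(r)$ be the number of points of $\EE(r/2)$ on $\circl(\origin,r)$. Its distribution does not depend on $r$, and by Lemma \ref{Lfinite}(a) it is finite for almost every $r$. So $N(1)<\infty$ a.s., and by Fatou's lemma
\[
N_*:=\liminf_{m\to\infty}\,(N(m)+N(1/m))<\infty\quad\mbox{a.s.}
\]
Take any finite set of different arms. On each, consider the subarc between its first and last visits to $\circl(\origin,1/m)\cup\circl(\origin,m)$. These subarcs exhaust the arms as $m\to\infty$, so for large $m$ they are different. By (A1) each is determined by its endpoints, and by (A2) there are at most $N(m)+N(1/m)$ choices for each endpoint. So there are at most $N_*^2$ arms.

Now consider three quantities:
\begin{itemize}
\item the greatest distance from $\origin$ reached by an arm with both ends at $\origin$;
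\item the greatest of the distances from $\origin$ to the arms with both ends at infinity;
\item the greatest distance from $\origin$ to an endpoint of the intersection of two different arms, this intersection being connected by (A1).
\end{itemize}
Each is finite, is positive if an object of the stated kind exists, and is defined to be $0$ otherwise. By the scaling principle all three are $0$.
\qed

\subsection{Comparing different sites}

\begin{Proposition}\label{Ptrees}
A.s. all sites have the same number $K$ of arms, and the arms can be labeled $g_1(x),\ldots,g_K(x)$ so that the following hold for all sites $x,y$.\\
(a) $g_i(x)$ and $g_i(y)$ coalesce.\\
(b) $\RR(x,y)$ begins along an arm at $x$.\\
(c) For each $r'>0$ there is $r>0$, and for each $r>0$ there is $r'>0$, such that $g_i(x')$ and $g_i(x)$ agree outside $\disc(x,r')$ for all $i$ and all sites $x'\in\disc(x,r)$.
\end{Proposition}
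\proof
Take $x=\origin$. Consider the event that every route whose endpoints have modulus less than $\eps\rho$ or more than $\rho/\eps$ meets $\circl(\origin,\rho)$ only on arms at $\origin$. Its probability does not depend on $\rho$, and by Lemma \ref{Lstab} it tends to $1$ as $\eps\to0$. By Fatou's lemma there is a.s. an $\eps$ for which it occurs for arbitrarily small and for arbitrarily large $\rho$.

The small values of $\rho$ show that $\RR(\origin,y)$ meets some one arm at $\origin$ at points tending to $\origin$. By (A1) this gives (b). The large values show that each arm at $y$ meets some one arm at $\origin$ at points tending to infinity, and so coalesces with it. This holds for all ordered pairs of sites, and the arms at one site are disjoint. So coalescence matches the arms at different sites bijectively, which gives (a).

For (c), note first that by (a) and (A1), arms with the same label stay together once they meet. By (A2) and Lemma \ref{Lfinite}(a), the arms from all sites in the unit disc cross some circle of radius between $2$ and $3$ in a finite set. So there is a finite $\rho$ such that $g_i(x')\supset g_i(\origin)\setminus\disc(\origin,\rho)$ for all $i$ and all sites with $|x'|\le1$.

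Let $\rho(r)$ be the infimum of such radii when the condition is $|x'|\le r$. It is monotone in $r$ and distributed as $r\rho(1)$, so it tends to $0$ a.s. as $r\to0$. Given $r'$, take $r<r'$ so small that $\rho(r)<r'$ and that, by Lemma \ref{Lstab}, arms from $\disc(\origin,r)$ meet $\circl(\origin,r')$ only on arms at $\origin$. The arms at $x'$ are disjoint, so $g_i(x')$ meets this circle in exactly the same points as $g_i(\origin)$. Hence the two arms agree from their first visit to the circle onwards. This proves the first half of (c).

Finally, the probability of the event in (c) depends only on $r'/r$. We have shown that it tends to $1$ as $r'/r\to\infty$, which gives the second half.
\qed

\paragraph{Proof of Theorem \ref{T1}(a) and (b).}
Put $T_i=\bigcup_xg_i(x)$. The assertions follow from Lemmas \ref{Lstab} and \ref{Larms}, Proposition \ref{Ptrees}, and Lemma \ref{Lgeo} applied to the arms.

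By Proposition \ref{Ptrees}(c) and (A2), for each $r<1$ the arms at $\origin$ cross the unit circle at points of the set $\EE(r)$ formed from $\Xi$ alone. An invariant edge process of edge-intensity $p(r)$ meets the unit circle in $4p(r)$ points on average \cite[section 2.1]{A}. Letting $r\uparrow1$ gives $\Ex K\le4p(1)$.

If $K=1$, all routes from close enough to $\origin$ to far enough away have the same trace on $\{1/2\le|z|\le2\}$. By compatibility they coincide from their first to their last visit to this annulus. So $K=1$ a.s. implies (SC).
\qed

\section{Continuity and connectivity}\label{sec-cont}

\subsection{Dual trees}

\begin{Lemma}\label{Ldual}
A.s. each tree has at most one dual. If $T_i$ and $T_k$ are not dual, then $T_i$ meets $g_k(x)$ for every site $x$.
\end{Lemma}
\proof
For $j\ne k$ the curve $g_j(x)\cup\{x\}\cup g_k(x)$ separates the plane. There are sites on both sides, and their $i$-arms coalesce. So $T_i$ meets $g_j(x)$ or $g_k(x)$. This proves the first assertion.

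By the scaling principle, each of the finitely many sets $T_i\cap g_k(\origin)$ is empty or unbounded. So if $T_i$ meets one arm with label $k$, it meets that arm arbitrarily far out. By coalescence it then meets every arm with label $k$.
\qed

\subsection{Continuity}
Near their endpoints, routes have only finitely many ways to go. The difficulty is that nothing in the axioms obliges nearby pairs of sites to make the same choice, and in the example for Theorem \ref{T3}(vi) they do not. We first show that at least {\em many} nearby pairs make the same choice.

For labels $i,j$ and rational $\delta>0$, let $S(i,j,\delta)$ be the set of pairs $(x,y)$ of distinct sites such that $\RR(x,y)$ contains $g_i(x)\cap\disc(x,\delta)$ and $g_j(y)\cap\disc(y,\delta)$. By Proposition \ref{Ptrees}(b), every pair belongs to some such set.

\begin{Lemma}\label{Ldensity}
A.s. every pair in $S(i,j,\delta)$ is a Lebesgue density point of the closure of $S(i,j,\delta)$ in $\Reals^4$.
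\end{Lemma}
\proof
Fix $\delta$ and two disjoint discs with rational centers and radii. List the sites in them, in order of arrival, as $x_1,x_2,\ldots$ and $y_1,y_2,\ldots$. Call $(m,m')$ {\em lonely} if, for some $i,j$, the set $S(i,j,\delta)$ contains $(x_m,y_{m'})$ but contains no listed pair with both indices different. Each list is exchangeable, so all $(m,m')$ have the same probability of being lonely. At most $K^2$ of the pairs $(m,m)$ are lonely, so that probability is $0$. Hence a.s. every $(x,y)\in S(i,j,\delta)$ is a limit of pairs in the same set that involve neither $x$ nor $y$.

Now add two deterministic points $x,y$ to $\Xi$. This changes neither the arms at the other sites nor their grouping into trees. Let $\bar S(i,j,\delta)$ be the closure of the set formed from $\Xi$ alone. By the previous paragraph and the Mecke formula, a.s. $(x,y)\in S(i,j,\delta)$ implies $(x,y)\in\bar S(i,j,\delta)$.

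The countably many closed sets $\bar S(i,j,\delta)$ do not depend on $(x,y)$. By the Lebesgue density theorem and Fubini's theorem, almost every $(x,y)$ is a.s. a density point of each of them that contains it. The Mecke formula transfers this conclusion back to all pairs of sites.
\qed

When the trees meet, the routes supplied by Lemma \ref{Ldensity} cut across every other possible choice at both ends. Compatibility then rules those choices out.

\begin{Proposition}\label{Pcont}
Let $\MM$ be the event that there is no dual pair. A.s. on $\MM$ the following hold for all sites $x\ne y$.\\
(a) If $\RR(x,y)$ meets $g_k(x)$, then it begins along $g_k(x)$.\\
(b) Routes are continuous at $(x,y)$, in the sense of Theorem \ref{T1}(c).\\
(c) Every arm at $x$ is a geodesic.
\end{Proposition}
\proof
{\em Step 1: links.} A {\em link from $k$ to $i$} at $x$ consists of an open disc $U$ and an arc from a point $a\in g_k(x)$ to a point $a^*\in g_i(x)$, such that for every site $x'\in U$ the arm $g_i(x')$ runs along this arc from $a$ to $a^*$. When $k=i$ we allow $a=a^*$.

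On $\MM$ there are links for all $k$ and $i$. Indeed by Lemma \ref{Ldual} some $g_i(x')$ meets $g_k(x)$, and it later joins $g_i(x)$. By Proposition \ref{Ptrees}(c), a small disc around $x'$ serves as $U$, and the arms from this disc stay in a bounded set until $a^*$.

For $0<\eps<1/L<1$, say that a scale $\rho$ is {\em $(L,\eps)$-good} at $x$ if the following hold for the annulus $A_x=\{z:\rho/L\le|z-x|\le L\rho\}$.
\begin{itemize}
\item[(G1)] For all $k,i$ there is a link whose arc lies in $A_x$, whose disc $U$ has radius $\rho/L$, and for which the arms $g_i(x')$, $x'\in U$, stay in $\disc(x,L\rho)$ until $a^*$.
\item[(G2)] Every route whose endpoints are at distance less than $\eps\rho$ or more than $\rho/\eps$ from $x$ has the same trace on $A_x$ as a union of arms at $x$.
\end{itemize}
The probability that $\MM$ holds and $\rho$ is not good at $\origin$ does not depend on $\rho$. By the existence of links and Lemma \ref{Lstab}, it can be made arbitrarily small by choosing $L$ and then $\eps$. By the Mecke formula, the same is true, uniformly in $\rho$, of the probability that $\MM$ holds and $\rho$ fails to be good at some site of $\Xi(\lambda)$ in a given bounded set. Now apply Fatou's lemma. A.s. on $\MM$, for any two sites there are $L,\eps$ and arbitrarily small $\rho$ that are $(L,\eps)$-good at both.

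\medskip\noindent
{\em Step 2: a route through two links.} Suppose $(x,y)\in S(i,j,\delta)$, and take a very small $\rho$ that is good at $x$ and $y$. Let $k,l$ be any labels. By (G1), choose a link $(U,a,a^*)$ from $k$ to $i$ at $x$, and a link $(V,b,b^*)$ from $l$ to $j$ at $y$.

The open set $U\times V$ fills a fixed proportion of the ball of radius $2L\rho$ around $(x,y)$. So by Lemma \ref{Ldensity}, if $\rho$ is small enough it contains a pair $(x',y')\in S(i,j,\delta)$. We may assume $2L\rho<\min(\delta,|x-y|)$. Then $R'=\RR(x',y')$ contains $g_i(x')$ as far as $a^*$, and $g_j(y')$ as far as $b^*$. Thus
\begin{equation}\label{order}
\mbox{$R'$ contains both link arcs, and visits $a,a^*,b^*,b$ in that order.}
\end{equation}
The points $a^*$ and $b^*$ also lie on $\RR(x,y)$, so $R'$ and $\RR(x,y)$ coincide between them.

\medskip\noindent
{\em Step 3: proof of (a).} Suppose $w\in\RR(x,y)\cap g_k(x)$. For small $\rho$ the point $w$ lies between $a^*$ and $b^*$. By (\ref{order}), the part of $R'$ from $a$ to $w$ contains $a^*$. By (A1), this part lies in $g_k(x)$. Since $a^*\in g_i(x)$, we get $k=i$.

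\medskip\noindent
{\em Step 4: proof of (b).} Let $R$ be any route between sites at distance less than $\eps\rho$ from $x$ and from $y$. For small $\rho$, (G2) applies to $R$ at both $x$ and $y$. So its traces on $A_x$ and $A_y$ are those of nonempty unions of arms. Let $g_k(x)$ and $g_l(y)$ be any arms in these unions, and apply Step 2.

The route $R$ contains $a$ and $b$. So by (\ref{order}) and compatibility it contains both link arcs. The link arc at $x$ is then a connected subset of $R\cap A_x$, and hence lies in a single arm. Therefore $k=i$, and likewise $l=j$.

So all such routes $R$ have the same trace on $A_x\cup A_y$. By compatibility they coincide from their first to their last visit to this set, and they can differ only within distance $\rho/L$ of $x$ or $y$. Since $\rho$ can be arbitrarily small, (b) follows.

\medskip\noindent
{\em Step 5: proof of (c).} Say that a site {\em uses} $k$ if some route from it begins along its $k$th arm. Take $w\in g_k(x)$. For every $\eps$, the point $w$ lies on a route in $\FF_\eps(x)$. When $\eps$ is small, Lemma \ref{Lfinite}(c) shows that this route has an endpoint $x'$ near $x$, and Proposition \ref{Ptrees}(c) shows that $w\in g_k(x')$. By (a), $x'$ uses $k$. So every label is used by some site.

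If a site uses $k$ then so do all sites close enough to it, by (b), Proposition \ref{Ptrees}(c) and (a). Let $\theta$ be the probability that $\MM$ holds and $\origin$ uses a label that an added point $z\neq\origin$ does not use. By invariance $\theta$ does not depend on $z$. So it is unchanged if we take $z$ to be the first point of $\Xi$ to arrive in $\disc(\origin,r)$. Letting $r\to0$ gives $\theta=0$. Hence all sites use the same labels, and so every site uses every label. Lemma \ref{Lgeo} gives (c).
\qed

This proves Theorem \ref{T1}(c). For the last sentence of the theorem, suppose there is a.s. no dual pair. Then (Ct) follows from Proposition \ref{Pcont}(b). If $K=1$ a.s., then (U), (Co) and (SC) all hold. Otherwise, with positive probability every site has two disjoint geodesics, and all three fail.

\subsection{Unbounded components of the major roads}

\paragraph{Proof of Theorem \ref{T1}(d).}
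A {\em network path} is a finite concatenation of compact arcs from the interiors of routes. Each network path lies in $\EE(r)$ for some $r>0$. Being joined by a network path divides the interior points of routes into classes. Each tree lies in one class, and by Proposition \ref{Ptrees}(b) each class contains a tree. Trees in different classes are dual. So by Lemma \ref{Ldual}, either there is one class, or $K=2$ and there are two. By (A2), in both cases the far parts of the arms with a given label lie in one unbounded component of $\EE(1)$.

\medskip\noindent
{\em One class.} Any two arms at a site $x$ are joined by a network path. By the scaling principle, they are joined by one within any given disc around $x$.

Place $m$ equally spaced points on the unit circle, and let $x_a$ be the first site to arrive within $1/m$ of the $a$th point. Cyclically consecutive $x_a$ are at most $9/m$ apart. So the probability that one of the $m$ routes between consecutive $x_a$ has length more than $1/4$ is at most $m\Pr(D_1>m/36)$. This tends to $0$ because $\Ex D_1<\infty$. Thus a.s., for some $m$, these routes form a closed curve that avoids $\disc(\origin,1/2)$ and winds around it.

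Near $x_a$ this curve follows arms at $x_a$, so we can bypass $x_a$ by a network path in a very small disc. The result is a closed network path winding around $\disc(\origin,1/2)$, and it lies in $\EE(r)$ for all small $r$. By scale-invariance, a.s. on the event that there is one class, $\EE(1)$ contains closed curves surrounding arbitrarily large discs. Any two unbounded components meet a common such curve, so there is only one.

\medskip\noindent
{\em Two classes.} The class of $T_1$ contains no simple closed curve, since the second arm of a site inside would have to cross it. A route in this class begins and ends in $T_1$, so it runs within $T_1$. The same holds for $T_2$.

By Lemma \ref{Lfinite}(b), applied to discs of radius $1/4$, the set $\EE(1)$ is contained in a locally finite union of closed segments, each lying in $T_1$ or in $T_2$. This union is a forest, and its parts in the two trees are disjoint closed sets. So an unbounded component of $\EE(1)$ lies in one tree, say $T_1$, and contains a simple path to infinity.

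Orient $T_1$ along its arms. Each point has a single outgoing direction, so the path either runs forwards throughout, or runs backwards from some point $w$ onwards. In the second case, the arms through $w$ would cover an unbounded set before reaching $w$. But their starting sites form a bounded set, by (A2) and Lemma \ref{Lfinite}(c). So by Proposition \ref{Ptrees}(c) they all agree with a single arm outside some disc, a contradiction. Hence the path is the far part of an arm. Each tree therefore contains exactly one unbounded component.

Finally, if the two trees are dual and each route runs within one of them, there are clearly two classes. This completes the proof of Theorem \ref{T1}.
\qed

\subsection{The examples revisited}\label{sec-ex}
In the two-tree model, routes of different colors have disjoint interiors and both colors occur. So there are two classes, $K=2$, and $\EE(1)$ has two unbounded components. This proves Theorem \ref{T3}(v).

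In the Poisson zigzag model, a point $w$ of an arm at $\origin$ lies on zigzags from sites that are arbitrarily close to $\origin$ or arbitrarily far away. The second possibility is excluded by (\ref{geoE}) and Lemma \ref{Lfinite}(c). The first implies that $w$ is on a zigzag from $\origin$. So $K\le n=G\le K$. With Propositions \ref{Pzig} and \ref{Psweep}, this proves Theorem \ref{T2}.

In the Poisson line model, all minimum-time paths from a small enough neighborhood of $\origin$ to the outside of the unit disc pass through one point \cite[Proposition 1]{BCK}. So there $K=1$.

\section{Open problems and final discussion}\label{sec-final}

\subsection{The possible values of $K$}
The value $2$ and all odd values of $K$ occur. Oddness is essential to the hook construction, because reversing a route must exchange its first and last legs.
\begin{OP}
Can $K$ be an even number greater than $2$? Can $K=2$ without the two trees being dual?
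\end{OP}

\subsection{More regular examples}
The zigzag model is intrinsically invariant under translation and scaling, but it owes its rotation-invariance to a global random rotation.
\begin{OP}
Is there a SIRSN with explicit subnetwork distributions that is ergodic under translations? Is there one with $K=1$?
\end{OP}
Three of our counter-examples use the full freedom of the axioms. The example for Theorem \ref{T3}(i) is a mixture of SIRSNs, and those for (ii) and (vi) attach independent randomness to points or to pairs. By Theorem \ref{T1}(c), every example for (ii) or (iii) needs a dual pair. We do not know whether the same is true of (vi).
\begin{OP}
In a SIRSN without dual pairs, is the mean length of the subnetwork on $k$ uniform points in a square of area $k$ asymptotic to $\ell k$?
\end{OP}
We have not addressed the questions in \cite{A} about visual realism, traffic intensity, or optimal values of the statistics.

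\subsection{Other related literature}

\paragraph{Schnyder woods and tropical segments.}
For $n=3$, the picture of three trees with three disjoint paths leaving each point is borrowed from Schnyder woods \cite{Sch}, whose random version is studied in \cite{LSW}. If zigzags are replaced by straight rays along the axes of their cones, hooks become the line segments of tropical convexity \cite{DS}.

\paragraph{Zigzags and line-breaking.}
A single path that turns at the points of a scale-invariant Poisson process is the zigzag process of Engl\"ander, Volkov and Wang \cite{EVW}. Formula (\ref{density}) plays the role that the line-breaking formula plays for the continuum random tree \cite{CRT}, an analogy proposed in \cite{A}.

\paragraph{Pairs of trees.}
The two colors of section \ref{sec-tern} are the trees on the two sides of Peano's space-filling curve. That two trees can together approximate all Euclidean distances in the plane was shown in \cite{BKT,LMSZ}, and this suggested the two-tree model.

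\end{document}
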